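\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\T}{\mathcal{T}}

\title{Approximation Schemes via Additive Tail Estimates:\\
Stochastic Load Balancing on Related Machines and More}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an efficient polynomial-time approximation scheme (EPTAS) for stochastic load balancing on related machines. Jobs with independent, arbitrarily distributed sizes must be assigned in advance to machines of different speeds, and the goal is to minimize the expected makespan. The best guarantee previously known was a constant factor, inherited from unrelated machines (Gupta et al.~\cite{GKNS}). Our scheme also minimizes the expected sum of the $k$ largest loads, for every $k$, improving on the constant factor of Ibrahimpur and Swamy~\cite{IS}. Both results extend to unrelated machines from a bounded number of families, with arbitrary speeds within each family. Unless $\mathrm{P}=\mathrm{NP}$, the bound on the number of families cannot be removed, and there is no FPTAS.

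We start from the method that Bowers et al.~\cite{BGPT} developed for unit-demand pricing: give up the low quantiles of a maximum of independent variables, and control the remaining quantiles with constantly many additive estimates. In load balancing these estimates become linear constraints in a configuration program. We round that program at successively coarser precisions, discarding slow machines as we go, and commit jobs to machines only in one final matching.
\end{abstract}

\section{Introduction}

We consider the problem of dividing work among machines before knowing how long the work will take. A scheduler knows the size distribution of each job and commits to an assignment. The sizes are then drawn independently, and the scheduler pays the largest resulting load, called the makespan. Kleinberg, Rabani and Tardos~\cite{KRT} gave the first constant-factor approximation for this problem, on identical machines.

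Our subject is machines that differ. For deterministic jobs, machines of different speeds have had a PTAS since the work of Hochbaum and Shmoys~\cite{HS}, and an EPTAS since that of Jansen~\cite{Jansen}. For random jobs, the best guarantee we know of is the constant factor that Gupta et al.~\cite{GKNS} proved for unrelated machines. Unrelated machines are APX-hard even with deterministic jobs, so an algorithm for that model cannot decide whether speeds alone allow an approximation scheme. We show that they do.

There are two obstacles. The first is precision. The makespan of $m$ machines is sensitive to events of probability $1/m$ on each machine, so jobs cannot be rounded to a constant number of types. Yet a rounding error on a single machine can change the makespan by a constant factor. The second is that a job looks different at every speed. A realization that is negligible on a fast machine is an outlier on a slow one. There can be $\Theta(\log m)$ relevant speeds, and describing a job at all of them at once produces more types than there are machines.

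Our approach begins with the utility alignment method of Bowers, Garbea, Pountourakis and Taggart~\cite{BGPT}. In their setting a principal configures independent actions, and an agent picks the action with the highest utility. They show that the low quantiles of this maximum contribute little to the optimum. Above those quantiles few actions compete, so constantly many sums over the actions describe the outcome. We let machines play the role of actions and sets of jobs the role of configurations. Alignment is then automatic, because the quantity that selects a machine is also the quantity paid. The difficulty moves elsewhere: each machine has exponentially many configurations, and the chosen ones must partition the jobs.

\subsection{Load Balancing with Machine Families}

We treat several machine models through one template.

\begin{definition}[Load Balancing with Machine Families]
There are $n$ jobs and $m$ machines. Machine $j$ has a rational speed $s_j>0$ and belongs to a family $\phi(j)\in\{1,\ldots,\kappa\}$. Job $i$ has a nonnegative random size $X_i^\phi$ for each family $\phi$, given as a finite list of rational values and probabilities. Different jobs are independent. Job $i$ takes time $X_{ij}=X_i^{\phi(j)}/s_j$ on machine $j$. An \emph{assignment} $a:[n]\to[m]$ is fixed before any size is revealed, and gives machine $j$ the \emph{load} $L_j=\sum_{i:a(i)=j}X_{ij}$.
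\end{definition}

\paragraph{Related Machines.} This is the case $\kappa=1$. The number of distinct speeds and the ratios between them are unrestricted.

\paragraph{Few Machine Types.} When all speeds are $1$, we obtain unrelated machines of $\kappa$ types. A job's distributions on different types need have nothing in common.

\paragraph{Objectives.} For $k\in[m]$, let $T_k(L)$ be the average of the $k$ largest entries of $L$. Thus $T_1$ is the makespan, and $kT_k$ is the Top-$k$ norm. We minimize $\E[T_k(L)]$, where $k$ is part of the input.

\subsection{Additive Tail Estimates and Main Results}

For $p\in[0,1]^m$, let $N(p)$ count the successes in independent trials with probabilities $p_1,\ldots,p_m$, and define
\[
\Phi(p)=\E\big[\min\{1,N(p)/k\}\big].
\]
Shorter vectors are padded with zeros. For an assignment $a$, let $p_t(a)=(\Pr[L_j>t])_{j}$. Since the loads are independent,
\begin{equation}\label{eq:integral}
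\E[T_k(L)]=\int_0^\infty \Phi(p_t(a))\,dt.
\end{equation}
Consider a threshold $t$ for which, in the optimal assignment, the entries of $p_t$ sum to much more than $k$. This threshold lies in the lowest quantiles of the $k$th largest load. The integrand is already close to $1$ there, so we lose almost nothing by leaving $t$ unconstrained. At every other threshold the sum is $O(k)$, and we show that constantly many constraints of the form $\sum_j g(\Pr[L_j>t])\le\beta$ control the integrand. This is the form that the idea of \cite{BGPT} takes here. It leads to our main result.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an instance with $\kappa$ families, an integer $k\in[m]$ and $\eps>0$, finds an assignment whose value $\E[T_k(L)]$ is at most $1+\eps$ times that of the best assignment. Its running time is $f(\eps,\kappa)$ times a fixed polynomial in the input length. In particular, expected makespan on related machines has an EPTAS.
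\end{theorem}

Throughout, $f$ denotes a computable function that may change between statements. Ours grows very quickly, and we do not try to optimize it. The same method handles a deadline.

\begin{theorem}\label{thm:deadline}
Given a deadline $\Delta>0$, one can find, within the same time bound, an assignment with $\Pr[\max_jL_j\le(1+\eps)\Delta]\ge p^*-\eps$. Here $p^*$ is the largest probability with which any assignment finishes by time $\Delta$.
\end{theorem}

The form of Theorem~\ref{thm:main} is forced already by deterministic jobs. Makespan minimization is strongly NP-hard~\cite{GJ}, which rules out an FPTAS. With $\kappa$ unbounded, it is NP-hard to approximate below $3/2$~\cite{LST}.

\subsection{Structure of the Paper}

Section~\ref{sec:related} reviews earlier work and identifies the tools we borrow. Section~\ref{sec:scheme} gives the scheme for instances with bounded processing times and linear assignment costs. Section~\ref{sec:apps} reduces Theorems~\ref{thm:main} and~\ref{thm:deadline} to that case.

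\section{Related Work}\label{sec:related}

\paragraph{Stochastic Load Balancing.} On identical machines, the constant factor of \cite{KRT} was followed by a PTAS for exponential jobs (Goel and Indyk~\cite{GI}) and an EPTAS for Poisson jobs (De et al.~\cite{DKLN}). On unrelated machines, constant factors are known for makespan~\cite{GKNS}, for $\ell_p$ norms (Molinaro~\cite{Mol}) and for Top-$k$ norms~\cite{IS}. Our results do not cover $\ell_p$ norms with $1<p<\infty$. Alem\'an Espinosa et al.~\cite{AGIOS} recently studied a variant with machine reservations. Adaptive policies, which observe sizes as they schedule, are a different benchmark and can be much better than any fixed assignment~\cite{GKNS}.

We take from \cite{KRT} the separation of exceptional realizations and the use of logarithmic moment generating functions as effective sizes. Treating exceptional realizations as costs in a generalized assignment problem follows \cite{GKNS}.

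\paragraph{Deterministic Scheduling and Packing.} Jansen and Maack~\cite{JM} give an EPTAS for few machine types, and Kones and Levin~\cite{KL} give a framework that combines types with speeds. As in \cite{Jansen}, we use a mixed-integer program with constantly many integer variables, and we move leftovers from slow machines to a fast one. Alternating between a basic solution and a coarser grouping goes back to Karmarkar and Karp~\cite{KK}. Encoding configurations as paths goes back to arc-flow models of bin packing~\cite{VdC}. Our last rounding step is that of Shmoys and Tardos~\cite{ST}.

\paragraph{Maxima and Sums of Independent Variables.} The work of \cite{BGPT} concerns pricing, delegation and assortment optimization, where each action is configured separately. Segev and Singla~\cite{SS} reduce probing and prophet problems to a constant number of additive constraints in a related way. Li and Yuan~\cite{LY} use Poisson approximation for stochastic packing problems, with an additive error in probability. We use it only for jobs so light that this error can be paid on every remaining machine.

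\section{EPTAS for Bounded Instances}\label{sec:scheme}

This section solves the following intermediate problem.

\begin{definition}[Bounded instance]
The machines are partitioned into \emph{classes}. Class $\sigma$ has a \emph{relative speed} $\rho_\sigma\in(0,1]$, and we write $\rho_j=\rho_\sigma$ for $j\in\sigma$. On each machine of class $\sigma$, job $i$ takes an explicitly given random time $Y_{i\sigma}\in[0,1]$ and incurs a cost $c_{i\sigma}\ge0$, which is rational or infinite. Different jobs are independent, and $c(a)$ denotes the total cost of assignment $a$. The instance is \emph{$K$-sparse} if, for every $x\in(0,1]$, at most $K(1+\log_2(1/x))$ classes have $\rho_\sigma\ge x$.
\end{definition}

No relation between the times in different classes is assumed. Relative speeds only measure the price of abandoning a machine. Let $1/\eps\ge32$ be an integer, and let $\T=\{0,\eps,2\eps,\ldots,1\}$.

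\begin{theorem}\label{thm:core}
Given a $K$-sparse bounded instance, an integer $k\ge1$ and a rational $W\in[\eps,1]$, one can compute a list of \emph{candidates} in time $f(\eps,K)$ times a fixed polynomial. A candidate consists of an assignment $a$, a set $D$ of \emph{dropped} machines, and rationals $\hat p_{jt}\in[0,1]$ for $j\notin D$ and $t\in\T$. The list has two properties.
\begin{enumerate}
\item[(a)] Every candidate satisfies $\sum_{j\in D}\rho_j\E[L_j]\le\eps$. For $j\notin D$ and $t\in\T$, it satisfies $\E[L_j]\le4W$ and $\Pr[L_j>t+17\eps]\le\hat p_{jt}$.
\item[(b)] Let $a^*$ be any assignment of finite cost whose expected loads are all at most $W$. Then some candidate has $c(a)\le c(a^*)$ and $\Phi(\hat p_t)\le\Phi(p_t(a^*))+11\eps$ for all $t\in\T$, where $\hat p_t=(\hat p_{jt})_{j\notin D}$.
\end{enumerate}
\end{theorem}

\paragraph{Guessing the tails.} For each threshold, the algorithm guesses a constant number of additive constraints that describe $\Phi(p_t(a^*))$.

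\paragraph{Optimization procedure.} For each guess, a mixed-integer program gives every machine a distribution over configurations, and assigns the jobs fractionally to classes.

\paragraph{Analysis.} When only $r$ machines are undecided, we can afford an error of $r^{-2}$ on each, and we can drop those of relative speed below $r^{-2}$. This leaves $O(\log r)$ classes, each with $r^{o(1)}$ job types at the required precision. A basic solution then decides all but $\sqrt r$ of the machines, and we repeat. The integer variables take care of the last few machines. Throughout, we decide only how much of each type a machine receives. A job can therefore have unrelated types in different classes, and we never need a joint description of it at all speeds.

\paragraph{Section outline.} Section~\ref{sec:pre} defines types, and Section~\ref{sec:prob} shows that jobs of one type are interchangeable. Section~\ref{sec:load} encodes configurations compactly, and Section~\ref{sec:obj} constructs the additive constraints. Sections~\ref{sec:alg} and~\ref{sec:time} prove Theorem~\ref{thm:core}.

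\subsection{Preprocessing}\label{sec:pre}

Let $r_0$ be a power of two, and set $r_{\ell+1}=r_\ell^2$ and $\delta_\ell=r_\ell^{-3}$. The \emph{top level} is the first $\ell$ with $r_\ell\ge\max\{n,m\}$. We write $r_*$ and $\delta_*$ for its parameters. We take $r_0$ sufficiently large in terms of $\eps$ and $K$. Each requirement on $r_0$ below asks that an explicit function of order $r^{o(1)}$ be at most $\sqrt r$ for all $r\ge r_0$. In particular,
\begin{equation}\label{eq:levels}
\sum\nolimits_\ell 1/r_\ell\le 2/r_0\le\eps/4.
\end{equation}

Fix a class $\sigma$ and suppress it from the notation. The \emph{weight} $w_i$ of job $i$ is the least power of two that is at least $\max\{\E[Y_i],\delta_*\}$. Weights do not depend on the level. Now fix a level, write $r=r_\ell$, $\delta=\delta_\ell$ and $\lambda=\log_2r$, and set
\[
\gamma=\frac{\eps^2}{27\lambda},\qquad Q=\Big\lfloor\frac{3}{\eps\gamma}\Big\rfloor+1,\qquad\zeta=\frac{\eps}{2Q}.
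\]
Let $z_1<\cdots<z_H$ be the numbers $\eps\gamma,\eps\gamma(1+\eps),\eps\gamma(1+\eps)^2,\ldots$, up to the first that is at least $1$.

The \emph{drift} of job $i$ is $d_i=\E[Y_i\mid Y_i\le\gamma]$, or $0$ if this event is null. Its \emph{jump} $Z_i$ is $0$ if $Y_i\le\gamma$, and otherwise is the least $z_h\ge Y_i-d_i$. Let $\tilde Y_i=d_i$ if $Y_i\le\gamma$, and $\tilde Y_i=Y_i$ otherwise. When $Y_i>\gamma$ we have $Z_i\le\max\{\eps\gamma,(1+\eps)(Y_i-d_i)\}$ and $d_i\le\gamma$. Hence, in all cases,
\begin{equation}\label{eq:sandwich}
\tilde Y_i\le d_i+Z_i\le(1+\eps)\tilde Y_i.
\end{equation}

The \emph{features} of job $i$ are $F_0(i)=d_i$ and $F_h(i)=\Pr[Z_i=z_h]$ for $h\in[H]$. We have $d_i\le w_i$ and $\Pr[Y_i>\gamma]\le w_i/\gamma$. Let $\bar F_h(i)$ be the least number of the form $\delta(1+\zeta)^u$, with $u\in\mathbb Z_{\ge0}$, that is at least $F_h(i)/w_i$. Then
\begin{equation}\label{eq:features}
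F_h(i)/w_i\le\bar F_h(i)\le(1+\zeta)F_h(i)/w_i+\delta\le3/\gamma.
\end{equation}

\begin{definition}[Types]
The \emph{level-$\ell$ type} of job $i$ in class $\sigma$ records $\sigma$ and, for every $\ell'\le\ell$, the number $\max\{w_i,\delta_{\ell'}\}$ and the rounded features at level $\ell'$. The type is \emph{heavy} if $w_i>\delta_\ell$, and \emph{light} otherwise.
\end{definition}

Each level-$(\ell-1)$ type is a union of level-$\ell$ types. All jobs of one heavy type have the same weight. So do all jobs of one top-level type, since no weight is below $\delta_*$.

\begin{lemma}\label{lem:count}
Each class has at most $B(r_\ell)$ level-$\ell$ types, for an integer $B(r)=\exp(O_\eps((\log\log r)^3))$ whose implied constant does not depend on $r_0$.
\end{lemma}
\begin{proof}
At one level, $\max\{w_i,\delta\}$ takes at most $3\lambda+1$ values. There are $H+1=O_\eps(\log\lambda)$ rounded features, each taking $O_\eps(\lambda^2)$ values. This gives $\exp(O_\eps(\log^2\lambda))$ possibilities. Since $\lambda$ doubles from one level to the next, a type records at most $1+\log_2\lambda$ levels.
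\end{proof}

\subsection{Probability Estimates}\label{sec:prob}

A \emph{configuration} $C$ for a class is a multiset of jobs. Its load $L(C)$ is the sum of independent copies of their times. We write $w(C)$ for its total weight and $w_\tau(C)$ for its weight of type $\tau$. The next lemma says that these weights determine the tail of the load, down to probability $r^{-2}$.

\begin{lemma}\label{lem:exchange}
Fix a class and a level, with $r=r_\ell$ and $\delta=\delta_\ell$. Let $C$ and $S$ be configurations with $w(C)\le3$. Suppose that $w_\tau(S)\le w_\tau(C)$ for every heavy level-$\ell$ type, and $w_\tau(S)\le w_\tau(C)+2\delta$ for every light one. Then for all $t\in[0,2]$,
\[
\Pr[L(S)>t+6\eps]\le(1+\eps)\Pr[L(C)>t]+r^{-2}.
\]
\end{lemma}
\begin{proof}
Write $B=B(r)$, and note that $w(S)\le3+2\delta B\le4$. Let $\tilde L(\cdot)$, $d(\cdot)$ and $Z(\cdot)$ denote the sums of $\tilde Y_i$, $d_i$ and $Z_i$ over a configuration.

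\emph{Small realizations.} Condition on the set of jobs that exceed $\gamma$. For either configuration, $L-\tilde L$ is then a sum of independent centered terms, each bounded by $\gamma$ in absolute value. Their total variance is at most $\gamma\sum_id_i\le4\gamma$. By Bernstein's inequality,
\begin{equation}\label{eq:bernstein}
\Pr[|L-\tilde L|>\eps]\le2e^{-\eps^2/(9\gamma)}=2e^{-3\lambda}\le\delta.
\end{equation}

\emph{Feature totals.} Let $\eta=9\delta B/\gamma$. For any union $U$ of types and any $h$, inequality~\eqref{eq:features} gives
\begin{equation}\label{eq:totals}
\sum_{i\in S\cap U}F_h(i)\le\sum_{\tau\subseteq U}\bar F_h(\tau)\big(w_\tau(C)+2\delta\big)\le(1+\zeta)\sum_{i\in C\cap U}F_h(i)+\eta.
\end{equation}
In particular, $d(S)\le d(C)+3\zeta+\eta\le d(C)+\eps$.

\emph{Jumps.} We claim that for every $y\le3$,
\begin{equation}\label{eq:jumps}
\Pr[Z(S)>y]\le(1+\eps)\Pr[Z(C)>y]+O(H\eta+\delta/\gamma^2).
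\end{equation}
This is trivial for $y<0$, so let $y\ge0$. A light job jumps with some probability $\pi_i\le w_i/\gamma\le\delta/\gamma$. Replace its jump by a Poisson$(\pi_i)$ number of independent jumps, each distributed as $Z_i$ conditioned on $Z_i>0$. For either configuration, this changes the law of $Z$ by at most $\sum_i\pi_i^2\le4\delta/\gamma^2$ in total variation. The numbers of light jumps of the different sizes are now independent Poisson variables. We work with these modified sums.

Keep each jump of $S$ independently with probability $1/(1+\zeta)$, and let $Z'$ be the sum of the jumps kept. Every jump is at least $\eps\gamma$. So if $Z(S)>y$, some set of at most $Q$ jumps already has sum above $y$. All of these are kept with probability at least $(1+\zeta)^{-Q}\ge1/(1+\eps)$. Thus $\Pr[Z(S)>y]\le(1+\eps)\Pr[Z'>y]$.

Next we couple $Z'$ with $Z(C)$. Match each heavy job $i$ of $S$ with a distinct job $i'$ of $C$ of the same type. By~\eqref{eq:features}, job $i$ has a kept jump of size $z_h$ with probability at most $F_h(i')+\delta w_i$. We can therefore arrange that its kept jump is zero or equals the jump of $i'$, except with probability $H\delta w_i$. By~\eqref{eq:totals}, the Poisson mean of the kept light jumps of size $z_h$ exceeds the corresponding mean in $C$ by at most $\eta$. Altogether, $Z'\le Z(C)$ except with probability $H(4\delta+\eta)$. This proves~\eqref{eq:jumps}.

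\emph{Conclusion.} Let $x=(1+\eps)(t+\eps)$, so that $x\le t+4\eps\le3$. Then
\begin{align}
\Pr[L(S)>t+6\eps]&\le\Pr[d(S)+Z(S)>x+\eps]+\delta\label{eq:ex1}\\
&\le(1+\eps)\Pr[d(C)+Z(C)>x]+O(H\eta+\delta/\gamma^2)\label{eq:ex2}\\
&\le(1+\eps)\Pr[L(C)>t]+O(H\eta+\delta/\gamma^2).\label{eq:ex3}
\end{align}
Lines~\eqref{eq:ex1} and~\eqref{eq:ex3} use~\eqref{eq:sandwich} and~\eqref{eq:bernstein}. Line~\eqref{eq:ex2} uses $d(S)\le d(C)+\eps$ and~\eqref{eq:jumps} with $y=x-d(C)$. The error term is $r^{-3+o(1)}$ by Lemma~\ref{lem:count}, and so is at most $r^{-2}$.
\end{proof}

\subsection{Load Estimates}\label{sec:load}

There are too many types to list all configurations. Instead we summarize a load by constantly many numbers that can be updated as jobs are added. We record large realizations directly. For small ones we use Chernoff bounds, which are nearly tight once the threshold is shifted by $O(\eps)$.

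Set $\nu=\eps^3/6$ and $\theta_{\max}=3\log_2(r_*)/\eps$, so that $e^{-\eps\theta_{\max}}\le r_*^{-3}$. For $\theta>0$, define the \emph{effective size}
\[
e_i(\theta)=\theta^{-1}\ln\E[e^{\theta Y_i}\mid Y_i\le\nu]\in[0,\nu],
\]
taking it to be $0$ if $Y_i\le\nu$ is a null event. Fix a configuration $C$. Let $A$ be the random set of its jobs that exceed $\nu$, and let $\mathcal F$ be the information consisting of $A$ and the times of the jobs in $A$. Define
\[
\Gamma(\theta)=\sum_{i\in C}e_i(\theta),\qquad V_\theta=\Gamma(\theta)+\sum_{i\in A}\big(Y_i-e_i(\theta)\big).
\]
For a finite set $\Theta$ and $v\in\mathbb R^\Theta$, let $\psi_x(v)=\min\{1,\min_{\theta\in\Theta}e^{\theta(v_\theta-x)}\}$. We write $V=(V_\theta)_{\theta\in\Theta}$.

\begin{lemma}\label{lem:chernoff}
For every $\Theta$ and $x$, we have $\Pr[L(C)>x\mid\mathcal F]\le\psi_x(V)$. Moreover, there is a set $\Theta\subseteq\{1,\ldots,\theta_{\max}\}$ of size at most $8/\eps$, depending only on $C$, such that for all $t\in[0,2]$ and all outcomes of $\mathcal F$,
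\[
\psi_{t+3\eps}(V)\le(1+\eps)\Pr[L(C)>t\mid\mathcal F]+r_*^{-3}.
\]
\end{lemma}
\begin{proof}
The first claim is Markov's inequality, since $\E[e^{\theta L(C)}\mid\mathcal F]=e^{\theta V_\theta}$.

For the second, we use a standard fact. If $\Lambda$ is the logarithmic moment generating function of a sum of independent variables in $[0,\nu]$, then $\Lambda'(\theta)$ and $\Lambda''(\theta)$ are the mean and variance of the sum under the law tilted by $\theta$. Hence $0\le\Lambda''\le\nu\Lambda'$. Since $\Lambda(\theta)/\theta=\int_0^1\Lambda'(\theta u)\,du$, each $e_i$ is nondecreasing, and $e_i(\lceil\theta\rceil)\le e^\nu e_i(\theta)$.

For $h=1,\ldots,8/\eps$, put into $\Theta$ the largest $\theta\in\{1,\ldots,\theta_{\max}\}$ with $\Gamma(\theta)\le h\eps/2$, if there is one. Consider any real $\theta^*\in(0,\theta_{\max}]$ with $\Gamma(\theta^*)\le3$. Then $\Gamma(\lceil\theta^*\rceil)\le\Gamma(\theta^*)+\eps/2$. Taking the least $h$ with $h\eps/2\ge\Gamma(\theta^*)+\eps/2$, we find $\theta\in\Theta$ with $\theta\ge\theta^*$ and $\Gamma(\theta)\le\Gamma(\theta^*)+\eps$. Because each $e_i$ is nondecreasing, also $V_\theta\le V_{\theta^*}+\eps$.

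Now condition on $\mathcal F$. Let $R=\sum_{i\notin A}Y_i$, let $\Lambda$ be its logarithmic moment generating function, and let $s=t-\sum_{i\in A}Y_i$. If $s<0$, the claim is trivial. If $\E[R]\ge s+\eps$, Chebyshev's inequality gives
\[
\Pr[R\le s]\le\frac{\nu\E[R]}{(\E[R]-s)^2}\le\frac{\nu(s+\eps)}{\eps^2}\le\frac\eps2,
\]
and the claim holds because $\psi\le1$.

Otherwise, let $\theta^*$ be the largest $\theta\in(0,\theta_{\max}]$ with $\Lambda'(\theta)\le s+\eps$. Then $\Lambda(\theta^*)/\theta^*\le s+\eps$, which says that $V_{\theta^*}\le t+\eps$. We show that
\begin{equation}\label{eq:tilt}
e^{\theta^*(V_{\theta^*}-t-2\eps)}\le(1+\eps)\Pr[R>s]+r_*^{-3}.
\end{equation}
If $\theta^*=\theta_{\max}$, the left side is at most $r_*^{-3}$. If not, then under the law tilted by $\theta^*$, the sum $R$ has mean $s+\eps$ and variance at most $3\nu$. It lies in $(s,s+2\eps)$ with tilted probability at least $1-\eps/2$. Undoing the tilt gives $\Pr[R>s]\ge(1-\eps/2)e^{\Lambda(\theta^*)-\theta^*(s+2\eps)}$, which implies~\eqref{eq:tilt}.

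Finally, $\Gamma(\theta^*)\le V_{\theta^*}\le3$, so we may choose $\theta\in\Theta$ as above. Since $V_{\theta^*}-t-2\eps<0$, we have $\theta(V_\theta-t-3\eps)\le\theta^*(V_{\theta^*}-t-2\eps)$. Together with~\eqref{eq:tilt}, this proves the lemma.
\end{proof}

Choose one \emph{representative} job from each top-level type that occurs. The \emph{profile} of a configuration $C$ is the vector $(\lceil w_\tau(C)/\delta_0\rceil)_\tau$, indexed by the level-$0$ types of its class. Within a class, configurations of weight at most $3$ have at most $f(\eps,K)$ profiles.

We represent configurations by paths in a directed acyclic \emph{network}. A \emph{path} runs from the source to a terminal. For each top-level type $\tau$ of the class, it uses exactly one arc marked with $\tau$ and with a count in $\{0,\ldots,n\}$. Path $P$ thus defines a configuration $C_P$, containing that many copies of each representative. Each terminal carries a profile and rational \emph{labels} $b_t\in[0,1]$ for $t\in\T$. We write $b_t(P)$ for the labels at the end of $P$.

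\begin{lemma}\label{lem:network}
For each class, one can build a network with the following properties in time $f(\eps,K)$ times a fixed polynomial.
\begin{enumerate}
\item[(a)] Every path $P$ has $w(C_P)\le3W$, ends at a terminal carrying the profile of $C_P$, and satisfies $\Pr[L(C_P)>t+11\eps]\le b_t(P)$ for all $t\in\T$.
\item[(b)] Let $C$ consist of at most $n$ copies of representatives, with $w(C)\le3W$. Then $C=C_P$ for a path with $b_t(P)\le(1+\eps)^2\Pr[L(C)>t+6\eps]+r_*^{-2}$ for all $t\in\T$.
\end{enumerate}
\end{lemma}
\begin{proof}
The network is the state graph of a dynamic program. The first arc chooses a set $\Theta\subseteq\{1,\ldots,\theta_{\max}\}$ of size at most $8/\eps$. Then come at most $B=B(r_*)$ layers, one per top-level type, ordered so that each level-$0$ type is a consecutive block. Besides the layer and $\Theta$, a state stores three things.

First, it stores the total weight so far, the weight in the current block, and the profile entries of completed blocks. We omit arcs that take the total above $3W$.

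Second, it stores an estimate $\hat\Gamma_\theta$ of $\Gamma(\theta)$ for each $\theta\in\Theta$. An arc that adds $q$ copies of job $i$ increases $\hat\Gamma_\theta$ by a multiple of $\eps/(2B)$ lying in $[qe_i(\theta),qe_i(\theta)+\eps/B]$. The estimate is capped at $3$.

Third, it stores an estimate of the law of a random vector $J$, defined as follows. Let $\omega=\eps\nu/4$. For each representative $i$, each value $y>\nu$ in its support and each $\theta\in\Theta$, fix a multiple of $\omega$ in $[y-e_i(\theta),y-e_i(\theta)+2\omega]$. Let $J_\theta$ be the sum of these numbers over the jobs in $A$, capped at $3$. Then $J$ takes values in a grid $G$ whose size is bounded in terms of $\eps$. An arc convolves the stored vector $\hat u\in\mathbb R_{\ge0}^G$ with the exact law for the jobs being added, using capped addition. It then rounds each entry up to a number $u_0(1+\eps/(2B))^h$ with $h\in\mathbb Z_{\ge0}$, where $u_0=r_*^{-3}/(B|G|)$. Convolution preserves total mass and entrywise inequalities. By induction on the layers, the final vector and the true law $u$ of $J$ therefore satisfy
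\begin{equation}\label{eq:trim}
u\le\hat u\le(1+\eps)(u+u')\quad\text{for some $u'\ge0$ of total mass at most $r_*^{-3}$.}
\end{equation}

At a terminal, compute a rational upper estimate of $\sum_{v\in G}\hat u(v)\psi_{t+11\eps}(\hat\Gamma+v)$ with error at most $r_*^{-3}$. Let $b_t$ be the minimum of this estimate and $1$.

Write $\hat V=\hat\Gamma+J$. Then $\hat V_\theta\ge\min\{V_\theta,3\}$, and capping coordinates at $3$ does not change $\psi_x$ when $x\le3$. So (a) follows from~\eqref{eq:trim} and the first claim of Lemma~\ref{lem:chernoff}.

For (b), take the set $\Theta$ given by Lemma~\ref{lem:chernoff}. If $|A|\le2/\nu$, then $\hat V_\theta\le V_\theta+2\eps$ for all $\theta$, and so $\psi_{t+11\eps}(\hat V)\le\psi_{t+9\eps}(V)$. If $|A|>2/\nu$, then $L(C)>2\ge t+6\eps$ with certainty. Applying the lemma at threshold $t+6\eps$, we get in both cases
\[
\psi_{t+11\eps}(\hat V)\le(1+\eps)\Pr[L(C)>t+6\eps\mid\mathcal F]+r_*^{-3}.
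\]
Taking expectations and using~\eqref{eq:trim} proves (b).

The layer, $\Theta$, $\hat\Gamma$ and $\hat u$ together take $(B\log r_*)^{O_\eps(1)}\le f(\eps)\,r_*$ values. The weights and profile entries take $f(\eps,K)\,r_*^6$ values, and $r_*\le\max\{r_0,(n+m)^2\}$. Each state has at most $n+1$ outgoing arcs. Each arc is computable in the stated time, because the exponentials and logarithms are needed only up to the stated errors.
\end{proof}

\subsection{Approximate Objective Function}\label{sec:obj}

We now replace $\Phi$ by additive constraints. First we check that $\Phi$ tolerates the errors made above.

\begin{lemma}\label{lem:perturb}
Let $p,p'\in[0,1]^m$ satisfy $p'_j\le(1+\eta)p_j+\alpha_j$, where $\eta,\alpha_j\ge0$. Then $\Phi(p')\le\Phi(p)+\eta+\sum_j\alpha_j$.
\end{lemma}
\begin{proof}
The function $\Phi$ is nondecreasing and $1$-Lipschitz in each coordinate, so we may assume that every $\alpha_j$ is $0$. Run the trials for $p'$ and keep each success with probability $1/(1+\eta)$. In expectation, that fraction of the first $\min\{k,N(p')\}$ successes is kept. Hence $\Phi(p)\ge\Phi(p'/(1+\eta))\ge\Phi(p')/(1+\eta)$. The lemma follows because $\Phi\le1$.
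\end{proof}

A \emph{test} is a system of at most $\eps^{-2}+1$ inequalities of the form $\sum_jg(b_j)\le\beta$, where each $g:[0,1]\to[0,1]$ is nondecreasing with $g(0)=0$. In the next proof, Case~1 gives up the low quantiles. This is what keeps the number of tests independent of $m$ and $k$.

\begin{lemma}\label{lem:tests}
For each $k$ there is an explicit list of $f(\eps)$ tests with the following property. Every $b^*\in[0,1]^m$ passes some test on the list such that every $b$ passing that test has $\Phi(b)\le\Phi(b^*)+4\eps$.
\end{lemma}
\begin{proof}
Let $s=\sum_jb_j^*$. The count $N(b^*)$ has mean $s$ and variance at most $s$.

\emph{Case 1: $s\ge k/\eps$.} Chebyshev's inequality gives $\Pr[N(b^*)<k]\le4/s\le4\eps$. So $\Phi(b^*)\ge1-4\eps$, and the empty test suffices.

\emph{Case 2: $s<k/\eps$ and $k\ge\eps^{-3}$.} Use the test $\sum_jb_j\le\beta$, where $\beta$ is $s$ rounded up to a multiple of $\eps k$. By Jensen's inequality, $\Phi(b)\le\min\{1,s/k\}+\eps$. On the other hand, $\Phi(b^*)\ge\min\{1,s/k\}-\sqrt s/k\ge\min\{1,s/k\}-\eps$.

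\emph{Case 3: $s<k/\eps$ and $k<\eps^{-3}$.} Here $s<\eps^{-4}$. For each multiple $x$ of $\eps^2$ in $[\eps,1]$, require that $b$ have no more entries above $x$ than $b^*$ does. These bounds are integers below $\eps^{-5}$. Also require $\sum_j\min\{b_j,\eps\}\le\beta$, where $\beta$ is $\sum_j\min\{b_j^*,\eps\}$ rounded up to a multiple of $\eps$.

Suppose that $b$ passes. Sort both vectors in decreasing order, and let $h$ be the number of entries of $b$ above $\eps$. For $j\le h$, the counting constraints give $b_j^*>\eps$ and $b_j\le b_j^*+\eps^2\le(1+\eps)b_j^*$. The last constraint then gives
\[
\sum_{j>h}b_j\le\sum_{j>h}\min\{b_j^*,\eps\}+\eps.
\]
By Lemma~\ref{lem:perturb}, replacing $b_j$ by $b_j^*$ for all $j\le h$ lowers $\Phi$ by at most $\eps$. A sum of independent Bernoulli variables with parameters at most $\eps$ is within total variation distance $\eps$ of the Poisson variable with the same mean (Barbour and Hall~\cite{BH}). Apply this to both sums in the display. It shows that replacing $b_j$ by $\min\{b_j^*,\eps\}$ for all $j>h$ lowers $\Phi$ by at most $3\eps$ more. The resulting vector is entrywise at most $b^*$, which proves the bound.

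In each case the number of possible tests depends only on $\eps$.
\end{proof}

\subsection{EPTAS Description and Approximation Analysis}\label{sec:alg}

Call a class \emph{fast} if $\rho_\sigma\ge r_0^{-2}$. The algorithm tries every way of choosing one test from Lemma~\ref{lem:tests} for each $t\in\T$. For each choice it solves the following program.

The variables are numbers $y_{i\sigma}\ge0$, fixed to $0$ when $c_{i\sigma}=\infty$, and a flow of value $|\sigma|$ in the network of each class $\sigma$. The objective is to minimize $\sum_{i,\sigma}c_{i\sigma}y_{i\sigma}$, subject to four groups of constraints.
\begin{enumerate}
\item For every job $i$, we have $\sum_\sigma y_{i\sigma}=1$.
\item For every top-level type $\tau$ of a class $\sigma$, the sum $\sum_{i\in\tau}y_{i\sigma}$ equals the sum of flow times count over the arcs marked $\tau$.
\item For every $t\in\T$ and every inequality $(g,\beta)$ of its test, the sum of inflow times $g(b_t)$ over all terminals of all networks is at most $\beta$.
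\item For every fast class and every profile, the total flow into terminals with that profile is an integer.
\end{enumerate}
Each feasible program yields one candidate, through the next lemma. Its proof uses the rounding of Shmoys and Tardos~\cite{ST} in the following form. Suppose that jobs are fractionally assigned to bins by $x$, with sizes and costs that may depend on the bin. In polynomial time one can find an integral assignment, inside the support of $x$ and of no greater cost, such that each bin $b$
\begin{itemize}
\item receives at most $\lceil\sum_ix_{ib}\rceil$ jobs, and
\item receives total size at most its fractional size plus the largest size in its support.
\end{itemize}
(Their construction sorts the jobs of bin $b$ by size, cuts them into $\lceil\sum_ix_{ib}\rceil$ unit slots, and finds a minimum-cost matching of jobs to slots.)

\begin{lemma}\label{lem:round}
A feasible solution can be converted into a candidate that satisfies Theorem~\ref{thm:core}(a) and has no greater cost. Moreover, for each $t\in\T$ there is a vector $b_t$ that passes the test for $t$ and satisfies $\Phi(\hat p_t)\le\Phi(b_t)+2\eps$.
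\end{lemma}
\begin{proof}
Decompose each flow into paths and divide it among the machines of its class, so that machine $j$ holds a probability distribution $\mu_j$ over paths. By constraint~4, we can do this so that, for each machine in a fast class, all paths in the support of $\mu_j$ have the same profile. Write $\bar w_{j\tau}=\E_{P\sim\mu_j}[w_\tau(C_P)]$.

We also maintain a fractional assignment $x$ of jobs to machines, always with $\sum_{j\in\sigma}x_{ij}=y_{i\sigma}$. Call machine $j$ \emph{$\ell$-consistent} if
\[
\sum_{i\in\tau}x_{ij}w_i=\bar w_{j\tau}\qquad\text{for every level-$\ell$ type $\tau$ of its class.}
\]
This implies $(\ell-1)$-consistency. To start, split $y_{i\sigma}$ among the machines $j\in\sigma$ in proportion to $\bar w_{j\tau}$, where $\tau$ is the top-level type of $i$ in $\sigma$. By constraint~2, every machine is then consistent at the top level.

\emph{Rounds.} Initially all machines are \emph{open}. We run one round for each level $\ell$, from the top level down to $0$. At the start of round $\ell$, at most $r_\ell$ machines are open, and all of them are $\ell$-consistent. The round first drops every open machine with $\rho_j<r_\ell^{-2}$. If $\ell=0$, it then \emph{closes} all the others.

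If $\ell\ge1$, consider changing the distributions of the open machines, within their current supports, while preserving two kinds of sums over the open machines. The first is $\sum_j\bar w_{j\tau}$, for each level-$\ell$ type $\tau$ of a class that still has open machines. The second is $\sum_j\E_{\mu_j}[g(b_t)]$, for each $t$ and each inequality of its test. By sparsity and Lemma~\ref{lem:count}, the number of these equations is at most
\[
K(1+2\log_2r_\ell)B(r_\ell)+|\T|(\eps^{-2}+1)\le\sqrt{r_\ell}=r_{\ell-1}.
\]
Apart from them, there is one normalization equation per open machine. So in a basic feasible solution, at most $r_{\ell-1}$ open machines have more than one path in their support. Switch to such a solution.

Next, for each class and each job $i$, pool the fractions of $i$ held by the open machines of that class. Split the pool among those machines in proportion to the new values $\bar w_{j\tau}$, where $\tau$ is the level-$\ell$ type of $i$. (If these values are all zero, the pool is empty.) The sums $\sum_j\bar w_{j\tau}$ were preserved, so all open machines are again $\ell$-consistent. Close those whose support is a single path. This restores the invariant for the next round.

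\emph{After the rounds.} Suppose that machine $j$ was closed in round $\ell=\ell(j)$. For every path $P$ in the support of $\mu_j$ and every level-$\ell$ type $\tau$,
\begin{equation}\label{eq:closed}
\sum_{i\in\tau}x_{ij}w_i=w_\tau(C_P)\ \text{ if $\tau$ is heavy},\qquad
\sum_{i\in\tau}x_{ij}w_i\le w_\tau(C_P)+\delta_\ell\ \text{ if $\tau$ is light}.
\end{equation}
For $\ell\ge1$, this is just consistency. For $\ell=0$, the machine belongs to a fast class, so all its paths have one profile. The profile determines each light total to within $\delta_0$. It determines each heavy total exactly, because heavy weights are multiples of $\delta_0$.

Let $b_{jt}$ be the least label $b_t(P)$ over the support of $\mu_j$. The vector $b_t=(b_{jt})_{j\notin D}$ passes the test for $t$. Indeed, the rounds preserved the test sums, dropping machines removed only nonnegative terms, and each $g$ is nondecreasing.

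\emph{Assigning the jobs.} Create one bin for each dropped machine. Create one bin for each pair $(j,\tau)$, where $j$ is closed and $\tau$ is a level-$\ell(j)$ type of its class. The fractions $x_{ij}$ assign the jobs to these bins. Apply the Shmoys--Tardos rounding, with weights as sizes and with costs $c_{i\sigma}$. Let $S_j$ be the set of jobs that machine $j$ receives. The total cost is at most $\sum c_{i\sigma}y_{i\sigma}$.

A dropped machine has fractional weight at most $3W$, so $\E[L_j]\le w(S_j)\le3W+1\le4$. Round $\ell$ drops at most $r_\ell$ machines, each of relative speed below $r_\ell^{-2}$. Thus~\eqref{eq:levels} gives $\sum_{j\in D}\rho_j\E[L_j]\le\eps$.

Now let $j$ be closed, let $\ell=\ell(j)$, and let $P$ be any path in its support. By~\eqref{eq:closed}, the fractional number of jobs in a heavy bin is an integer. That bin therefore does not overflow, and $w_\tau(S_j)\le w_\tau(C_P)$. A light bin gains at most $\delta_\ell$, so $w_\tau(S_j)\le w_\tau(C_P)+2\delta_\ell$. In particular, $\E[L_j]\le3W+2\delta_\ell B(r_\ell)\le4W$.

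For each $t$, apply Lemma~\ref{lem:exchange} at threshold $t+11\eps$ to the path that attains $b_{jt}$. With Lemma~\ref{lem:network}(a), this gives
\[
\Pr[L_j>t+17\eps]\le\hat p_{jt}:=\min\big\{1,\,(1+\eps)b_{jt}+r_{\ell(j)}^{-2}\big\}.
\]
At most $r_\ell$ machines close in round $\ell$, so the additive terms sum to at most $\eps/4$. Lemma~\ref{lem:perturb} now gives $\Phi(\hat p_t)\le\Phi(b_t)+2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Part (a) follows from Lemma~\ref{lem:round}, and the running time is bounded in Section~\ref{sec:time}. For part (b), let $S_j^*$ be the set of jobs that $a^*$ gives to machine $j$. Its weight is at most $2W+n\delta_*\le3W$. Replace each of its jobs by the representative of its top-level type. This gives a configuration $C_j^*$ with the same weight in every top-level type.

Let $P_j$ be the path for $C_j^*$ from Lemma~\ref{lem:network}(b), and put $b_{jt}^*=b_t(P_j)$. Apply Lemma~\ref{lem:exchange} at the top level, with $S=C_j^*$ and $C=S_j^*$. We obtain
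\begin{equation}\label{eq:optlabels}
b_{jt}^*\le(1+\eps)^3\Pr[L(S_j^*)>t]+3r_*^{-2}.
\end{equation}
For each $t$, choose the test that Lemma~\ref{lem:tests} provides for $b_t^*$. Sending one unit of flow along each $P_j$, with $y$ given by $a^*$, is a feasible solution of cost $c(a^*)$. So the candidate for this choice of tests has $c(a)\le c(a^*)$, and
\begin{align}
\Phi(\hat p_t)&\le\Phi(b_t)+2\eps\label{eq:f1}\\
&\le\Phi(b_t^*)+6\eps\label{eq:f2}\\
&\le\Phi(p_t(a^*))+11\eps.\label{eq:f3}
\end{align}
Line~\eqref{eq:f1} is Lemma~\ref{lem:round}. Line~\eqref{eq:f2} holds because $b_t$ passes the chosen test. Line~\eqref{eq:f3} applies Lemma~\ref{lem:perturb} to~\eqref{eq:optlabels}, using $(1+\eps)^3\le1+4\eps$ and $3m/r_*^2\le\eps$.
\end{proof}

\subsection{Runtime Analysis}\label{sec:time}

There are $f(\eps)$ choices of tests. By Lemma~\ref{lem:network}, each program has size $f(\eps,K)$ times a fixed polynomial. There are at most $K(1+2\log_2r_0)$ fast classes, so constraint~4 needs only $f(\eps,K)$ integer variables. A mixed-integer linear program with $q$ integer variables can be solved in time $f(q)$ times a fixed polynomial in its size (Lenstra~\cite{Lenstra}, Kannan~\cite{Kannan}).

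The rounding uses one path decomposition per class, $O(\log\log r_*)$ basic solutions, and one matching. The coefficients of the equations in each round are weights and values $g(b_t)$, which do not depend on earlier rounds. Each round therefore adds only polynomially many bits to a common denominator of the $\mu_j$. Each $x_{ij}$ is $y_{i\sigma}$ times one ratio of such numbers per round. All numbers thus have polynomial length, up to a factor $f(\eps,K)$.

\section{Applications}\label{sec:apps}

Both applications begin by rounding the speeds. Let $1/\xi\ge32$ be a power of two. Within each family, round every speed down to $(1+\xi)^{-h}$ times the largest speed in that family, for an integer $h\ge0$. This increases each load by a factor between $1$ and $1+\xi$, so we work with the rounded speeds from now on.

A class consists of the machines with the same family and the same $h$, and has relative speed $(1+\xi)^{-h}$. We write $X_{i\sigma}$ for the time of job $i$ in class $\sigma$. These classes, together with at most one extra class, are $K$-sparse for $K=\kappa/\xi+1$. We use Theorem~\ref{thm:core} with $\eps=\xi^4$.

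Relative speeds now have their intended meaning. Moving a job from machine $j$ to a fastest machine of the same family multiplies its time by $\rho_j$, in every realization.

\subsection{Expected Makespan and Top-$k$ Load}

Let $\OPT$ be the optimal value of $\E[T_k]$, and let $\mu=\sum_i\min_j\E[X_{ij}]$. Then $\mu/m\le\OPT\le\mu$, and we may assume $\mu>0$. We try $O(\log m)$ rescalings of time, one of which gives $\xi^3/2\le\OPT\le\xi^3$.

For each rescaling, define a bounded instance by
\[
Y_{i\sigma}=X_{i\sigma}\I[X_{i\sigma}\le\xi],\qquad c_{i\sigma}=\tfrac1k\E\big[X_{i\sigma}\I[X_{i\sigma}>\xi]\big].
\]
Add an \emph{overflow machine}, in its own class of relative speed $1$. On it, job $i$ takes time $0$ and costs $\frac1k\min_j\E[X_{ij}]$. This machine accounts for the fact that, when $k$ is large, an optimal assignment may load a few machines very heavily. Below, $L$ denotes loads in the bounded instance.

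\begin{lemma}\label{lem:reference}
If $\OPT\le\xi^3$, the bounded instance has an assignment $a^*$ whose expected loads are at most $\xi^2$ and which satisfies $\E[T_k(L)]+c(a^*)\le\OPT/(1-3\xi)$.
\end{lemma}
\begin{proof}
Take an optimal assignment for the original instance, with loads $L_j^X$. Let $O=\{j:\E[L_j^X]>\xi^2\}$. Any $k$ or fewer machines have total expected load at most $k\xi^3$, so $|O|\le\xi k$. Form $a^*$ by moving the jobs on $O$ to the overflow machine.

Let $G$ be the random set of machines outside $O$ on which some job exceeds $\xi$. By Markov's inequality, $\Pr[j\in G]\le\xi$. Also $\xi\min\{k,|G|\}\le kT_k(L^X)$, so $\E[\min\{k,|G|\}]\le\xi^2k$. Put $U=O\cup G$ and $\alpha=\min\{1,|U|/k\}$. Then
\[
\Pr[|U|\ge k]\le\E[\alpha]\le2\xi.
\]

For $j\notin O$, let $L_j^\circ$ have the law of $L_j^X$ conditioned on $j\notin G$. We can generate these variables independently of each other and of $G$, with $L_j^X=L_j^\circ$ whenever $j\notin U$. Conditioning a job on being at most $\xi$ gives a time that stochastically dominates its truncation. Hence $\E[T_k(L^\circ)]\ge\E[T_k(L)]$.

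Let $I$ index the $k$ largest entries of $L^\circ$, or all entries if there are fewer. Any combination of the $L_j^X$ with coefficients in $[0,1]$ summing to at most $k$ is at most $kT_k(L^X)$. Therefore
\[
kT_k(L^X)\ge\I[|U|\le k]\sum_{j\in U}L_j^X+(1-\alpha)\sum_{j\in I\setminus U}L_j^\circ.
\]
Given the outcome on a machine $j\in U$, the indicator equals $1$ with probability $\Pr[|U\setminus\{j\}|<k]\ge1-2\xi$, since the machines are independent. The first term thus has expectation at least
\[
(1-2\xi)\sum_j\E\big[L_j^X\I[j\in U]\big]\ge(1-2\xi)\,k\,c(a^*).
\]
For $j\notin O$ we have $\E[(1-\alpha)\I[j\notin G]]\ge1-3\xi$. Since $G$ is independent of $L^\circ$, the second term has expectation at least $(1-3\xi)k\,\E[T_k(L^\circ)]$. Adding the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each rescaling, apply Theorem~\ref{thm:core} with $W=\xi^2$. Turn each candidate into a real assignment as follows. A job on the overflow machine goes to a machine minimizing its expected time. A job on a dropped machine goes to a fastest machine of the same family. All other jobs stay where they are.

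We first give a computable upper bound on the value of this assignment. We have $T_k(v+v')\le T_k(v)+\|v'\|_1/k$, so the value is at most
\[
\E[T_k((L_j)_{j\notin D})]+\sum_{j\in D}\rho_j\E[L_j]+c(a).
\]
Let $u=1+17\eps$. For $j\notin D$, reveal the truncated times on machine $j$ one by one, and stop when their sum first exceeds $u$. The overshoot is at most $\xi$, and the unrevealed jobs have conditional mean at most $\E[L_j]\le4\xi^2$. Hence $\E[(L_j-u)_+]\le2\xi\hat p_{j1}$.

Now split the integral~\eqref{eq:integral} at $17\eps$ and at $u$. Above $u$, use $\Phi(p)\le\sum_jp_j/k$. The value of the real assignment is then at most
\begin{equation}\label{eq:certificate}
c(a)+18\eps+\eps\sum_{t\in\T,\,t<1}\Phi(\hat p_t)+\frac{2\xi}{k}\sum_{j\notin D}\hat p_{j1}.
\end{equation}
This holds for every candidate and every rescaling. The law of $N(\hat p_t)$ can be computed exactly by dynamic programming, and so can~\eqref{eq:certificate}. We return the assignment whose bound is smallest in the original units.

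It remains to exhibit a good candidate. Take the rescaling with $\xi^3/2\le\OPT\le\xi^3$. Let $a^*$ be given by Lemma~\ref{lem:reference}, and let $v^*\le2\xi^3$ be its value $\E[T_k(L)]$. Consider the candidate from Theorem~\ref{thm:core}(b). The integrand in~\eqref{eq:integral} is nonincreasing, so
\[
\eps\sum_{t\in\T,\,t<1}\Phi(\hat p_t)\le v^*+12\eps,\qquad\Phi(\hat p_1)\le v^*+11\eps\le3\xi^3.
\]
Since $\min\{1,N/k\}\ge1-(1-1/k)^N$, every vector $p$ satisfies
\[
\Phi(p)\ge1-e^{-\sum_jp_j/k}\ge\tfrac12\min\Big\{1,\sum\nolimits_jp_j/k\Big\}.
\]
Thus $\sum_j\hat p_{j1}/k\le6\xi^3$, and~\eqref{eq:certificate} is at most
\[
c(a^*)+v^*+42\xi^4\le\frac{\OPT}{1-3\xi}+84\xi\,\OPT\le(1+88\xi)\,\OPT.
\]
Rounding the speeds costs a further factor $1+\xi$. Choosing $\xi$ to be a small constant times the desired accuracy completes the proof.
\end{proof}

\subsection{Meeting a Deadline}

Here we take $k=1$, so that $1-\Phi(p)=\prod_j(1-p_j)$. The costs now record the probability that a single job misses the deadline on its own.

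\begin{proof}[Proof of Theorem~\ref{thm:deadline}]
Rescale time so that $\Delta':=(1+\xi)\Delta$ equals $\xi/4$, which belongs to $\T$. With the rounded speeds, an optimal assignment $a^*$ finishes by time $\Delta'$ with probability at least $p^*$. We may assume $p^*>\xi$, since otherwise any assignment suffices.

Let $Y_{i\sigma}$ be $X_{i\sigma}$ conditioned on $X_{i\sigma}\le\Delta'$. Let $c_{i\sigma}$ be a rational upper estimate of $-\ln\Pr[X_{i\sigma}\le\Delta']$ with error at most $\xi/n$. If this event is null, set $Y_{i\sigma}=0$ and $c_{i\sigma}=\infty$. In this bounded instance, the number $q^*=1-\Phi(p_{\Delta'}(a^*))$ satisfies
\[
q^*\ge p^*>\xi,\qquad e^{-c(a^*)}q^*\ge e^{-\xi}p^*.
\]
If a machine has expected load $z\ge2\Delta'$ under $a^*$, Chebyshev's inequality gives $\xi<\Pr[L_j\le\Delta']\le4\Delta'/z$. So $z<1$, and we may apply Theorem~\ref{thm:core} with $W=1$.

For each candidate, move the jobs on each dropped machine to a fastest machine of the same family. With probability at least $e^{-c(a)}$, no job would exceed $\Delta'$ on the machine that $a$ chose for it. Conditioned on this event, those times have the laws $Y_{i\sigma}$. By Markov's inequality, the moved jobs then add more than $\xi^2$ in total with probability at most $\eps/\xi^2=\xi^2$. The schedule therefore finishes by time $\Delta'+17\eps+\xi^2\le(1+8\xi)\Delta'$ with probability at least
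\[
e^{-c(a)}\big(1-\Phi(\hat p_{\Delta'})\big)-\xi^2.
\]
For the candidate of Theorem~\ref{thm:core}(b), this is at least $e^{-\xi}p^*-11\eps-\xi^2\ge p^*-2\xi$. We evaluate each bound to within $\xi$ and return the best candidate. Choosing $\xi$ to be a small constant times the desired accuracy proves the theorem.
\end{proof}

\end{document}
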